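\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\title{Bracket width and ramified covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\name}[1]{\textsc{#1\/}}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{abstract}
The first simple Lie algebras known to have bracket width greater than one were found by Dubouloz, Kunyavski\u\i\ and Regeta. They consist of the vector fields on a non-rational smooth affine curve with trivial tangent sheaf and one place at infinity.

We prove their theorem in a few lines, by applying the Hurwitz formula to the ratio of two vector fields. The same idea shows that the condition on the tangent sheaf is superfluous and that, over an uncountable field, so is the condition at infinity.
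\end{abstract}

\maketitle

\section{Introduction}

In a perfect group every element is a product of commutators, and one may ask how many factors are needed. \name{Barge} and \name{Ghys} \cite{BG} showed that one factor need not suffice even if the group is simple. For a Lie algebra $L$ the corresponding invariant is the {\it bracket width}, the least $m$ such that every element of $[L,L]$ is a sum of $m$ brackets. By a theorem of \name{Brown} \cite{Br}, it equals one for finite-dimensional complex simple Lie algebras.

A large supply of infinite-dimensional examples comes from geometry: the Lie algebra $\Ve(X)$ of vector fields on a smooth affine variety $X$ of positive dimension is simple \cite{Jo}, \cite[Proposition~1]{Si}. \name{Dubouloz}, \name{Kunyavski\u\i} and \name{Regeta} discovered that its width can exceed one. The purpose of this note is to give a simpler proof of their theorem \cite[Theorem~A]{DKR}, in its precise form.

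\begin{thA} (Theorem \ref{main} and Corollary \ref{width})
Let $C$ be a non-rational smooth affine curve with a unique place at infinity. Then a vector field without zeros on $C$ is never the bracket of two vector fields. In particular, if the tangent sheaf of $C$ is trivial, the bracket width of $\Ve(C)$ is at least two.
\end{thA}

The argument of \cite{DKR} uses the pole order at infinity, as does the earlier study of hyperelliptic curves by \name{Billig} and \name{Futorny} \cite[Section~5]{BF}. One shows that the invertible functions on $C$ are constant, finds the order at infinity of a trivializing vector field, modifies the two given fields so that their orders differ, and computes the order of their bracket. We know of no other proof. The later papers of \name{Makedonskyi} and \name{Regeta} \cite{MR} and of \name{Andrist} and \name{Regeta} \cite{AR} quote the theorem and supply upper bounds.

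All four steps can be replaced by one observation: {\it if $[\xi,\nu]$ has no zeros on $C$, then the map $\nu/\xi\colon C\to\PP^1$ is unramified.} A curve of positive genus has no map to $\PP^1$ with at most one ramification point, and this finishes the proof. The ingredients are classical. In a local coordinate the bracket is a Wronskian, and Wronskians detect ramification; see, e.g., \cite{GS}. Ratios of vector fields are also the main tool of \name{Buzaglo} and \name{Ingalls} \cite{BI}, who use them to describe the subalgebras of $\Ve(C)$.

\medskip

Since no expansion at infinity is involved, the observation applies to other curves as well. This leads to the following complement, which is not needed for Theorem~A.

\begin{thB} (Theorems \ref{two} and \ref{uncountable})
Let $C$ be a non-rational smooth affine curve with arbitrary tangent sheaf. The bracket width of $\Ve(C)$ is at least two in each of the following cases:
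\begin{itemize}
\item[(i)] $C$ has at most two places at infinity;
\item[(ii)] the ground field is uncountable.
\end{itemize}
\end{thB}

Over uncountable fields, part (ii) confirms the conjecture of \cite{MR} that the width is exactly two for all non-rational smooth plane curves.

\medskip

\noindent{\it Notation and conventions.} The ground field $k$ is algebraically closed of characteristic zero, and curves are irreducible. For a smooth affine curve $C$, we write $\bar C$ for its smooth projective model and $g$ for the genus of $\bar C$; thus $C$ is rational if and only if $g=0$. The points of $\bar C\setminus C$ are the {\it places at infinity}. If $\xi,\nu\in\Ve(C)$ and $\xi\ne0$, then $\nu/\xi$ denotes the rational function $h$ such that $\nu=h\xi$, viewed as a morphism $\bar C\to\PP^1$.

A non-constant morphism $\bar C\to\PP^1$ of degree $d$ has ramification indices $e_p\le d$, which satisfy the Hurwitz formula \cite[Corollary~IV.2.4]{Ha}
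\begin{equation}\label{hurwitz}
2g-2=-2d+\sum_{p\in\bar C}(e_p-1).
\end{equation}

\section{Vector fields without zeros}

\begin{theorem}\label{main}
Let $C$ be a smooth affine curve with a unique place $c$ at infinity. If a bracket $[\xi,\nu]$ of vector fields on $C$ has no zeros, then $C$ is rational.
\end{theorem}

\begin{proof}
Let $t$ be a local parameter at a point $p\in C$, and write $\xi=a\,\partial_t$ and $\nu=b\,\partial_t$. Then $[\xi,\nu]=(ab'-a'b)\,\partial_t$, so $ab'-a'b$ does not vanish at $p$. Hence $a(p)\neq0$ or $b(p)\ne0$, and accordingly
\[
(b/a)'=(ab'-a'b)/a^2\qquad\text{or}\qquad (a/b)'=-(ab'-a'b)/b^2
\]
is finite and nonzero at $p$. Thus $\nu/\xi=b/a\colon\bar C\to\PP^1$ is non-constant and unramified at every $p\in C$. As $e_c\le d$, formula \eqref{hurwitz} gives $2g-2=-2d+(e_c-1)<0$, that is, $g=0$.
\end{proof}

\begin{corollary}\label{width}
If $C$ is a non-rational smooth affine curve with a unique place at infinity and trivial tangent sheaf, then $\Ve(C)$ has bracket width at least two.
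\end{corollary}

\begin{proof}
A generator of the tangent sheaf has no zeros, so it is not a bracket. It lies in the derived algebra because $\Ve(C)$ is simple.
\end{proof}

This completes the proof of Theorem A.

\section{Vector fields on other non-rational curves}

We now allow the bracket to vanish and keep track of its zeros. Since $\Ve(C)$ is simple, to prove Theorem B it suffices to find a vector field that is not a bracket.

\begin{lemma}\label{local}
Let $\xi,\nu\in\Ve(C)$ satisfy $[\xi,\nu]\neq0$. Then $h=\nu/\xi$ is non-constant, and its ramification index $e_p$ at a point $p\in C$ satisfies
\[
\ord_p[\xi,\nu]=2\min(\ord_p\xi,\ord_p\nu)+e_p-1.
\]
\end{lemma}

\begin{proof}
In the notation of the proof of Theorem \ref{main}, we have $[\xi,\nu]=a^2h'\,\partial_t$, so $h$ is non-constant. Exchanging $\xi$ and $\nu$ does not affect $e_p$, so we may assume that $\ord_p a\le\ord_p b$. Then $h$ is regular at $p$ and $\ord_p h'=e_p-1$.
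\end{proof}

\begin{theorem}\label{two}
Let $C$ be a smooth affine curve with at most two places at infinity. Then every nonzero bracket in $\Ve(C)$ has at least $2g$ zeros, counted with multiplicity. If $g\ge1$, the bracket width of $\Ve(C)$ is at least two.
\end{theorem}

\begin{proof}
By Lemma \ref{local} and \eqref{hurwitz}, the number of zeros is at least
\[
\sum_{p\in C}(e_p-1)\ \ge\ 2g-2+2d-2(d-1)\ =\ 2g.
\]
Let $c$ be a place at infinity. The line bundle $\T_{\bar C}((3g-2)c)$ has degree $g$, so it has a nonzero section by Riemann--Roch. This section is a vector field on $C$ with at most $g$ zeros, and it is not a bracket if $g\ge1$.
\end{proof}

\begin{example}
The bound on the number of zeros fails for three places. The curve $\{y^2=x^3+1,\ x\ne0\}$ has genus one and three places at infinity. The vector field $\xi=\partial_y+\frac{2y}{3x^2}\partial_x$ on it has no zeros, and $\xi=[\xi,y\xi]$.
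\end{example}

For an arbitrary number of places we count parameters instead of zeros. We use a standard fact from deformation theory \cite[Sections~2.2 and 2.3]{De}. The morphisms $\bar C\to\PP^1$ of degree $d$ form a quasi-projective scheme. If $B$ is an effective divisor on $\bar C$, those which agree with a given morphism $h$ on the subscheme $B$ form a closed subscheme, whose tangent space at $h$ is $H^0(\bar C,(h^*\T_{\PP^1})(-B))$.

\begin{theorem}\label{uncountable}
If $k$ is uncountable and $C$ is a non-rational smooth affine curve, then the bracket width of $\Ve(C)$ is at least two.
\end{theorem}

\begin{proof}
Let $c_1,\dots,c_n$ be the places at infinity. Choose $m$ so that the degree $N$ of $\T_{\bar C}(mc_1)$ exceeds $4g-4+n$. Then $N\ge2g$, so the complete linear system of this bundle has no base points and has dimension $N-g$. By Bertini's theorem, its reduced members supported in $C$ form a dense open subset $U$, which we regard as a subvariety of the symmetric power $\bar C^{(N)}$. Every $Z\in U$ is the divisor of zeros of a vector field on $C$.

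For a non-constant morphism $h\colon\bar C\to\PP^1$, put $\rho(h)=\sum_{p\in C}(e_p-1)p$. If $Z\in U$ is the divisor of zeros of a bracket $[\xi,\nu]$, then $Z=\rho(\nu/\xi)$ by Lemma \ref{local}, because $Z$ is reduced. So it is enough to find $Z\in U$ that is not of the form $\rho(h)$.

Fix positive integers $d,e_1,\dots,e_n$ such that $2g-2+2d=N+\sum(e_i-1)$. Let $H$ be the locally closed set of morphisms of degree $d$ having ramification index $e_i$ at $c_i$ for all $i$. By \eqref{hurwitz}, every $h$ with $\deg\rho(h)=N$ lies in one of these countably many sets, and $\rho$ defines a morphism $H\to\bar C^{(N)}$.

Two elements of $H$ with the same values at $c_1,\dots,c_n$ agree on $B=\sum e_ic_i$. The bundle $(h^*\T_{\PP^1})(-B)$ has degree
\[
2d-\sum e_i=N+2-2g-n>2g-2,
\]
so its space of sections has dimension $N+3-3g-n$. This bounds the dimension of the fibres of the evaluation map $H\to(\PP^1)^n$, whence $\dim H\le N+3-3g$. The group $\mathrm{PGL}_2$ acts freely on $H$ and leaves $\rho$ unchanged. Therefore
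\[
\dim\rho(H)\le N-3g<N-g=\dim U.
\]
As $k$ is uncountable, countably many constructible sets of smaller dimension cannot cover $U$.
\end{proof}

By \cite[Corollary~2 and Theorem~A]{MR}, the width of $\Ve(C)$ is one if $C$ is rational, and at most two if $C$ is a plane curve. We obtain:

\begin{corollary}
Let $C$ be a smooth affine curve over an uncountable field $k$. Then $\Ve(C)$ has bracket width one if and only if $C$ is rational. If $C$ is a non-rational plane curve, the width is two. \qed
\end{corollary}

\section{Concluding remarks}

Uncountability enters only in the last sentence of the proof of Theorem \ref{uncountable}. With three or more places at infinity, formula \eqref{hurwitz} no longer bounds $d$ in terms of $N$, and our argument leaves the following open.

\begin{question}
Is there a non-rational smooth affine curve over $\overline{\mathbb Q}$ on which every vector field is a bracket?
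\end{question}

The paper \cite{DKR} also contains a separate theorem on the surfaces $xy=p(z)$, which we have not treated. Its lower bound is conditional on a hypothesis of Jacobian type, and the proof given in the arXiv version seems to need repair. That proof aims to show, for $\deg p\ge3$, that $x$ is not a Poisson bracket of two elements of
\[
E=xk[x,z]\oplus yk[y,z]\oplus\{(rp)'\mid r\in k[z]\},
\]
where $\{x,z\}=x$. But take $p=z^3-z$, $b=(zp)'=4z^3-2z$, $u=x+b$ and $v=z-\frac54u^3$. Then $u\in E$. The component $z-\frac54b^3$ of $v$ in $k[z]$ is odd and has integral zero over $[0,1]$. It thus has a primitive divisible by $p$, so $v\in E$. Finally, $\{u,v\}=\{u,z\}=x$. This does not disprove the lower bound, since another element may fail to be a bracket.

\begin{question}
Let $p$ have degree at least three and simple roots. Is every element of $E$ a Poisson bracket of two elements of $E$?
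\end{question}

\end{document}
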